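# Necessary and Sufficient Conditions for Self-Normalization in Time Series

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when self-normalized statistics for the mean of a stationary, strongly mixing time series have their tabulated pivotal limits. For any fixed number of batches, the batch-means $t$-statistic converges to Student's law if and only if the partial sums satisfy the central limit theorem with divergent norming constants. No moment condition or mixing rate is imposed. Under a boundedness condition on the partial sums, the same equivalence holds for the statistic of Kiefer, Vogelsang and Bunzel and of Lobato, for Bartlett fixed-$b$ statistics, and for cosine-series statistics. For independent observations that condition is not needed, and each statistic is valid exactly on the centered domain of attraction of the normal law. These results are time-series counterparts of the Giné–Götze–Mason theorem. They rest on a characterization of Brownian motion as the only Lévy process whose self-normalized ratio has the Brownian law at every horizon.

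## 1 Introduction

Inference for the mean of a time series requires some way of handling the unknown scale of its partial sums. Self-normalization divides the squared sum by a quadratic form in the demeaned data. The denominator stays random in the limit, but the scale cancels, and the ratio is compared with a tabulated Brownian functional. Since numerator and denominator are inflated by the same large observations, the tables might conceivably remain correct for some series whose partial sums are far from Gaussian. This paper asks whether such series exist.

The time-series literature provides sufficient conditions. Batch means and standardized time series are justified by a functional central limit theorem (FCLT) in Glynn and Iglehart (1990). An FCLT is also the starting point for the statistics of Kiefer, Vogelsang and Bunzel (2000), Lobato (2001), Kiefer and Vogelsang (2005), Müller (2007) and Shao (2010). Ibragimov and Müller (2010) assume joint asymptotic normality of the batch estimators. Gaussian limits for dependent data with infinite variance are obtained by Balan and Kulik (2009) and Matsui and Mikosch (2025). We know of no converse for any of these statistics, even for independent observations.

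Converses have been studied for a different normalizer, the sum of squares of independent variables. Giné, Götze and Mason (1997) proved that Student's statistic is asymptotically standard normal exactly on the centered domain of attraction of the normal law. Chistyakov and Götze (2004) settled the broader conjecture of Logan et al. (1973). Most closely related to our question, Li et al. (2026) recently extended the normal case to independent triangular arrays. In the normal case, one shows that the denominator is asymptotically deterministic. That conclusion is false for a time-series normalizer.

With $q$ batches, one instead meets Mauldon's question of whether Student's law characterizes normality. Bondesson (1983) answered it using all sample sizes, whereas only the size $q$ is available here. For $q=2$ there are non-normal solutions (Laha, 1958).

We therefore use the fact that the statistic converges along every sequence $\lfloor nt\rfloor$. A subsequential limit of the partial sums is a Lévy process whose ratio has the Brownian law at every horizon $t$. One large jump leaves a singularity in the law of this ratio, as Logan et al. (1973) observed for Student's statistic under stable attraction. At a single horizon the singularity may cancel. We show that it cannot cancel at all horizons. This forces a finite fourth moment, after which a cumulant identity removes the jumps altogether.

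The results have four main features. First, Theorem 1 characterizes Brownian motion without assuming symmetry, moments or regularly varying tails. Second, Theorem 2 gives a complete answer for batch means under strong mixing alone. Third, Theorems 3 and 4 cover general quadratic normalizers, under a boundedness condition for dependent data and unconditionally for independent data. Finally, only the squared statistic is assumed to converge, so validity of the two-sided test at all levels already implies the central limit theorem.

Section 2 introduces the statistics and states the characterization and the batch-means theorem. Section 3 treats general normalizers, and Section 4 concludes. Complete proofs are in the supplement that follows the references.

We write $S_k=X_1+\dots+X_k$, $S(x)=S_{\lfloor x\rfloor}$ and $\bar X=S_n/n$. Standard Brownian motion is denoted by $B$, Lebesgue measure by $\mathrm{Leb}$, and the supremum and $L^2$ norms on $[0,1]$ by $\|\cdot\|_\infty$ and $\|\cdot\|_2$. Positive constants $c,C$ may change from line to line.

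## 2 Self-Normalization and Batch Means: Setup and Theory

Section 2.1 records a dichotomy for mixing sequences, Section 2.2 defines the statistics, and Section 2.3 states the first two theorems.

### 2.1 Preliminary Result

Throughout, $\{X_t\}_{t\in\mathbb Z}$ is a real, strictly stationary sequence from which the hypothesized location has been subtracted. It is assumed to be strongly mixing:
$$
\alpha(r)=\sup\{|P(E\cap E')-P(E)P(E')|:E\in\sigma(X_t:t\le0),\ E'\in\sigma(X_t:t\ge r)\}\to0 .
$$

**Lemma 1.** *Either $|S_n|\to\infty$ in probability, or $X_t=\xi_t-\xi_{t-1}$, where $\xi_t$ is a fixed measurable function of $(X_{t+s})_{s\in\mathbb Z}$.*

This combines the dichotomy between tightness and dissipation (Bradley, 1994) with the theorem that a stationary sequence with tight partial sums is a coboundary (Schmidt, 1977; see also Bradley, 1995). The supplement includes a proof of the dichotomy.

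### 2.2 Problem Setup and Self-Normalized Statistic

Let $m$ be a finite symmetric signed measure on $[0,1]^2$ such that $\iint f(u)f(u')\,dm\ge0$ for all bounded Borel $f$. Let $\lambda$ be the marginal of $|m|$. With $C_n(u)=S(nu)-\lfloor nu\rfloor\bar X$, define
$$
W_n=\iint C_n(u)C_n(u')\,m(du,du'),\qquad G_n=S_n^2/W_n\in[0,\infty],
$$
where $G_n=0$ if $S_n=0$. For càdlàg functions on $[0,1]$, put $f^\circ(u)=f(u)-uf(1)$ and
$$
W(f,\tilde f)=\iint f^\circ(u)\tilde f^\circ(u')\,m(du,du'),\qquad W(f)=W(f,f).
$$
The pivotal limit is $G=B(1)^2/W(B)$. We compare the statement $G_n\stackrel{d}{\to}G$ with
$$
S_n/b_n\stackrel{d}{\to}N(0,1)\quad\text{for some constants } b_n\to\infty. \tag{CLT}
$$

Our only further condition on $m$ concerns its response to a single jump. Let $v_u=1_{[u,1]}$ and $\theta(u)=W(v_u)$.

**Assumption 1.** For some $\theta_*>0$, one of the following holds.

(a) $\mathrm{Leb}\{u:\theta(u)=\theta_*\}>0$.

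(b) The measure $\lambda$ has a bounded density, and $\theta_*$ is the maximum or the minimum of $\theta$. It is attained at finitely many points $u_j$. Near each of them $\theta$ is $C^2$, with $\theta'(u_j)=0\ne\theta''(u_j)$.

The standard normalizers satisfy this assumption.

**Batch means.** For $q\ge2$, let
$$
W_n=\frac q{q-1}\sum_{j=1}^q\{C_n(j/q)-C_n((j-1)/q)\}^2 .
$$
When $q$ divides $n$, $G_n$ is the squared $t$-statistic of the $q$ batch sums. Here $G$ has the law of $t_{q-1}^2$, and $\theta=1$ on $(0,1]$.

**Kiefer–Vogelsang–Bunzel and Lobato.** Here $W_n=n^{-1}\sum_{k\le n}(S_k-k\bar X)^2$, so $m$ is Lebesgue measure on the diagonal and $\theta(u)=1/12+(u-1/2)^2$.

**Bartlett fixed-$b$.** Let $W_n=\sum_{s,t}k((s-t)/(bn))(X_s-\bar X)(X_t-\bar X)$, with $k(x)=(1-|x|)_+$ and $b\in(0,1]$. Then $m$ is the mixed derivative of $k((u-u')/b)$, $\theta>0$, and $\theta'(u)=2\{k((1-u)/b)-k(u/b)\}$. Part (a) holds for $b<1/2$. Part (b) holds for $b\ge1/2$, with minimum at $1/2$.

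**Cosine series.** Let $W_n=(2/J)\sum_{j\le J}\{\sum_t\cos(\pi jt/n)(X_t-\bar X)\}^2$. Then $\theta(u)=(2/J)\sum_{j\le J}\cos^2(\pi ju)$, and part (b) holds with maximum at $0$ and $1$.

### 2.3 Theoretical Properties

For a Lévy process $L$, let $Y_t=\{L(tu)\}_{u\in[0,1]}$. Put $R(f)=W(f)/f(1)^2$, with $R(f)=\infty$ if $f(1)=0$, and $\|f\|^2=f(1)^2+W(f)$. Let $F$ be the law of $R(B)=1/G$.

**Theorem 1.** *Suppose Assumption 1 holds. Let $L$ be a real Lévy process, not identically zero, such that*
$$
P\{\|Y_t\|>0,\ R(Y_t)\in A\}\le F(A)\quad\text{for all }t>0\text{ and all Borel }A\subset[0,\infty]. \tag{1}
$$
*Then $L$ has the law of $\sigma B$ for some $\sigma>0$.*

Condition (1) holds in particular when $R(Y_t)$ has law $F$ for every $t$. We use the inequality because it passes to weak limits that may vanish with positive probability.

**Theorem 2.** *Fix $q\ge2$ and let $G_n$ be the batch-means statistic. For every strictly stationary, strongly mixing sequence, $G_n\stackrel{d}{\to}t_{q-1}^2$ if and only if (CLT) holds.*

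Thus validity for one value of $q$ implies validity for all values. The norming constants can be taken proportional to the median of $|S_n|$.

## 3 General Quadratic Self-Normalizers

Batch means use only $q$ partial sums. The other normalizers use all of them, so they also react to brief excursions that no finite-dimensional distribution detects. The next assumption controls these excursions.

**Assumption 2.** There are constants $a_n\to\infty$ such that no subsequence of $S_n/a_n$ tends to zero in probability, and one of the following holds.

(a) $\max_{k\le n}|S_k|/a_n=O_p(1)$.

(b) $\lim_{\epsilon\downarrow0}\limsup_n\max_{k\le\epsilon n}\mathbb E S_k^2/a_n^2=0$.

**Remark 1.** Assumption 2 does not favor Gaussian limits. Part (a) holds under functional convergence to any nonzero stable process, and it does not require convergence at all. Part (b) holds with $a_n=\sqrt n$ whenever $\mathbb ES_n^2=O(n)$.

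**Theorem 3.** *Suppose Assumptions 1 and 2 hold. Then $G_n\stackrel{d}{\to}G$ if and only if (CLT) holds.*

For independent data, either side of the equivalence implies Assumption 2.

**Theorem 4.** *Suppose Assumption 1 holds and the $X_t$ are i.i.d. Then $G_n\stackrel{d}{\to}G$ if and only if $X_1$ is nondegenerate, belongs to the domain of attraction of the normal law, and has mean zero.*

**Remark 2.** Let $X_t=\varepsilon_t+\xi_t-\xi_{t-1}$, where all $\varepsilon_t$ and $\xi_t$ are independent, $\varepsilon_t\sim N(0,1)$, and $\xi_t$ is symmetric with $P(|\xi_t|>x)=x^{-p}$ for $x\ge1$. Then (CLT) holds for every $p>0$, so batch means are valid.

For $p=2$, Assumption 2(a) holds, but $\max_{t\le n}|X_t|/\sqrt n$ does not tend to zero in probability. All the statistics above are then valid although the FCLT fails.

For $p<1$, Lobato's normalizer satisfies $W_n/n\to\infty$ in probability, because $n^{-2}\sum_{k\le n}\xi_k^2$ does. Hence $G_n\to0$, and Assumption 2 cannot be removed from the sufficiency half of Theorem 3.

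## 4 Conclusion

Under strong mixing, the batch-means test has the correct asymptotic size at all levels exactly when the central limit theorem holds. The same is true of the other standard self-normalizers for independent data, and for dependent data under Assumption 2. In these settings, self-normalization does not extend the Brownian tables beyond Gaussian limits, while the usual FCLT is more than it needs.

We do not know whether Assumption 2 can be removed from the necessity half of Theorem 3. The classification of non-Brownian limits and the case of matrix-valued normalizers are also left open.

# Supplement: Proofs

## A Proof of Theorem 1

### A.1 Conventions

Let $\mathbb H$ be the separable Hilbert space obtained from the càdlàg functions and the seminorm $\|\cdot\|$. We have $W(f)\le\int(f^\circ)^2d\lambda$ and $\|f\|\le C\|f\|_\infty$. Write $\iota(u)=u$, so that $W(\iota)=0$.

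A continuous linear functional $\ell$ on $\mathbb H$ is bounded in the norm of $L^2(\lambda+\delta_1)$, so it is integration against a finite signed measure. Call $g(u)=\ell(v_u)$ its *weight*. Then $\|g\|_\infty\le C\|\ell\|$ and $\int g=\ell(\iota)$. If $Y$ is a Lévy process on $[0,1]$ with $\mathbb Ee^{irY(1)}=e^{-\psi_Y(r)}$, integration by parts gives $\ell(Y)=\int g\,dY$. Hence
$$
\mathbb Ee^{i\ell(Y)}=\exp\Big\{-\int_0^1\psi_Y(g(u))\,du\Big\}. \tag{2}
$$
By the Cauchy–Schwarz inequality,
$$
\Big|\int g\Big|\ge a>0\quad\Longrightarrow\quad \mathrm{Leb}\{|g|\ge a/2\}\ge\frac{a^2}{4\|g\|_2^2}. \tag{3}
$$

Write $Y$ as a sum of $j+1$ i.i.d. processes $Y^{(0)},\dots,Y^{(j)}$. In the expansion of a bounded $j$-linear form $T(Y,\dots,Y)$, every term omits one of them. Therefore
$$
|\mathbb E\,T(Y,\dots,Y)e^{i\ell(Y)}|\le C_j\|T\|\,\mathbb E\|Y^{(0)}\|^j\,|\mathbb Ee^{i\ell(Y)}|^{1/(j+1)}. \tag{4}
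$$
This device is familiar from Edgeworth expansions of symmetric statistics (e.g., Bentkus, Götze and van Zwet, 1997).

The function $R$ is scale invariant and smooth where $y(1)\ne0$, and $DR(y)\iota=-2R(y)/y(1)$. Let $\ell_u=DR(v_u)$, with weight $g_u$. Uniformly in $u$ and $\|y\|\le1/2$,
$$
R(v_u+y)=\theta(u)+\ell_u(y)+O(\|y\|^2),\qquad \|\ell_u\|\le C,\qquad \int g_u=-2\theta(u). \tag{5}
$$
Put $d(u)=|\theta(u)-\theta_*|$. Let $\beta=0$ under Assumption 1(a) and $\beta=1/2$ under Assumption 1(b). Then
$$
\mathrm{Leb}\{d<\epsilon\}\ge c\epsilon^\beta\quad(0<\epsilon\le1),\qquad \int_0^1\frac{du}{1+d(u)/\epsilon}\le C\epsilon^\beta\quad(\epsilon>0). \tag{6}
$$

The Gaussian quadratic form $W(B)$ has mean $\int\theta>0$, so it is almost surely positive. It is independent of $B(1)$. Thus $\log R(B)$ is $-\log B(1)^2$ plus an independent variable. It follows that $F$ has a positive $C^\infty$ density on $(0,\infty)$ and no mass at $0$ or $\infty$.

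From now on $L$ satisfies the hypotheses of Theorem 1. Let $\psi$ be its exponent, $\sigma^2$ its Gaussian variance and $\nu$ its Lévy measure. Let $\gamma(h)$ be its drift when the jumps in $[-h,h]$ are compensated. Define
$$
\bar\nu(h)=\nu\{|x|>h\},\quad V(h)=\sigma^2+\int_{|x|\le h}x^2\nu(dx),\quad Q(r)=\sigma^2r^2+\int\min(1,r^2x^2)\,\nu(dx).
$$
The jumps $(x,u)$ of $Y_t$ form a Poisson process with intensity $t\nu(dx)du$. We use the Mecke formula (Last and Penrose, 2018, Theorem 4.1): for nonnegative or integrable $H$,
$$
\mathbb E\sum_{(x,u)}H(x,u,Y_t)=t\iint\mathbb EH(x,u,Y_t+xv_u)\,du\,\nu(dx).
$$

### A.2 A priori bounds

The first bound is a Lévy-process form of the centered Feller condition of Giné and Mason (1998). Its proof isolates one large jump, as in the tightness argument of Li et al. (2026).

**Lemma A1.** *For all $h>0$, we have $V(h)>0$ and*
$$
h^2\bar\nu(h)+h|\gamma(h)|\le CV(h). \tag{7}
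$$
*For some $\delta\in(0,2]$ and all $a\ge1$,*
$$
a^\delta Q(r)\le Q(ar)\le a^2Q(r),\qquad cQ(r)\le\operatorname{Re}\psi(r)\le|\psi(r)|\le CQ(r). \tag{8}
$$
*Moreover, $R(Y_t)$ has law $F$ for every $t>0$.*

*Proof.* If (7) fails, choose $h_k$ at which its left side exceeds $kV(h_k)$. Put $t_k=\{\bar\nu(h_k)+|\gamma(h_k)|/h_k\}^{-1}$. By the Lévy–Itô decomposition and Doob's inequality,
$$
Y_{t_k}/h_k=d_k\iota+\sum_{i\le N_k}x_{k,i}v_{U_i}+o_p(1)\quad\text{in }\mathbb H .
$$
Here $d_k=t_k\gamma(h_k)/h_k$, $N_k$ is Poisson with mean $1-|d_k|$, $|x_{k,i}|>1$, and the $U_i$ are uniform and independent of $N_k$. Pass to a subsequence on which $d_k$ converges.

If the limit is nonzero, then on $\{N_k=0\}$ the norm stays away from zero and $R\to0$ in probability. By (1), $F(\{0\})\ge e^{-1}$, which is false. If $d_k\to0$, then on $\{N_k=1\}$ the norm stays away from zero and $R-\theta(U_1)\to0$ in probability. By (1) and (6), $F((\theta_*-\epsilon,\theta_*+\epsilon))\ge c\epsilon^\beta$. This contradicts the smoothness of $F$ and proves (7).

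If $V(h)=0$ for some $h$, then (7) gives $L\equiv0$. Next, for $r>0$,
$$
Q(r)=r^2V(1/r)+\bar\nu(1/r)\le Cr^2V(1/r),
$$
and $rQ'(r)=2r^2V(1/r)$ almost everywhere. This gives the first part of (8). The second follows from (7) and
$$
\operatorname{Re}\psi(r)\ge r^2V(1/r)/3,\qquad |\psi(r)|\le r|\gamma(1/r)|+2Q(r).
$$
In particular, $L(t)$ has a density. Both sides of (1) are then probability measures, so they agree. ∎

**Lemma A2.** $\int_{|x|>1}|x|^\beta\nu(dx)<\infty$. *Consequently, $\mathbb E\|Y_t\|^\beta<\infty$.*

*Proof.* Only $\beta=1/2$ needs proof. Fix $u_0$ with $\theta(u_0)=\theta_*$, and write $Y=Y_1$. We take $\theta_*$ to be the minimum; for the maximum, reverse the signs below.

We first show that $\ell_{u_0}(Y)$ is unbounded in both directions. An infinitely divisible law that is bounded on one side has no Gaussian part and has a one-sided Lévy measure that integrates $\min(1,|x|)$ (Sato, 1999, Theorem 24.7). By (5), $g_{u_0}\le-\theta_*$ on a set of positive measure. By (2), $L$ would then have these properties too. Thus $V(h)/h\to0$ as $h\downarrow0$, and (7) gives $\gamma(0+)=0$. So $L$ would be monotone and $R(Y)$ bounded, whereas $F$ has unbounded support.

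There is therefore $A<\infty$ such that both events
$$
E_\pm=\{\|Y\|_\infty\le A,\ \pm\ell_{u_0}(Y)\le-1\}
$$
have positive probability. Let $|x|>x_0$, where $x_0>2A$ is large, and work on $E_{\operatorname{sgn}x}$. Put
$$
f_x(u)=R(xv_u+Y)-\theta_*=\frac{\theta(u)+2W(v_u,Y)/x+W(Y)/x^2}{\{1+Y(1)/x\}^2}-\theta_* .
$$
By (5), $f_x(u_0)<0$, while $f_x>0$ at distance $C|x|^{-1/2}$ from $u_0$. Since $\lambda$ has a bounded density, $u\mapsto W(v_u,Y)$ is Lipschitz with constant $CA$. Between these two points, $f_x$ therefore has a zero and has Lipschitz constant at most $C|x|^{-1/2}$. Hence
$$
\liminf_{\epsilon\downarrow0}\epsilon^{-1}\mathrm{Leb}\{|f_x|\le\epsilon\}\ge c|x|^{1/2}.
$$

A path has at most one jump of modulus above $x_0$ whose removal leaves a path bounded by $A$. The Mecke formula gives
$$
C\epsilon\ge P\{|R(Y)-\theta_*|\le\epsilon\}\ge\int_{|x|>x_0}\mathbb E\big[\mathrm{Leb}\{|f_x|\le\epsilon\};E_{\operatorname{sgn}x}\big]\,\nu(dx).
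$$
Divide by $\epsilon$ and apply Fatou's lemma. The moment bound follows by separating the jumps of modulus above one. ∎

### A.3 Smoothing by small jumps

Fix $t>0$ and $\varphi(s)=\int e^{i\xi s}\hat\varphi(\xi)d\xi$, where $\hat\varphi\in C_c^\infty(0,\infty)$. Constants may now depend on $t$ and $\varphi$. For $\omega\ge2$, put
$$
\Phi_\omega(y)=\varphi(\omega\{R(y)-\theta_*\}),\qquad\varphi(\infty)=0 .
$$
The function $\varphi$ is Schwartz, all its moments vanish, and $F$ is smooth near $\theta_*$. Hence
$$
\mathbb E\Phi_\omega(Y_t)=O(\omega^{-K})\quad\text{for every }K. \tag{9}
$$
Write $Y_t=Z+\widetilde Y$, where $Z$ consists of the Gaussian part and the compensated jumps in $[-1,1]$. The two processes are independent, and $\|Z\|$ has all moments.

**Lemma A3.** *For every $K\ge1$ and $y\in\mathbb H$,*
$$
|\mathbb E\Phi_\omega(y+Z)|\le C_K\{(1+\|y\|)/\omega\}^K .
$$

*Proof.* We may assume $\|y\|\le\omega$. Choose a smooth $\zeta$, supported in $[\theta_*/2,3\theta_*/2]$ and equal to one near $\theta_*$. Multiplying $\Phi_\omega$ by $\zeta(R)$ changes it by $O(\omega^{-K})$. Choose also a smooth $\chi\ge0$, supported in $[1/2,2]$, such that $\sum_\rho\chi(s/\rho)=1$ for $s>0$, where $\rho$ runs over the integer powers of two.

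By Lemma A1, $Z(1)$ has a bounded density. Hence, outside an event of probability $O(\omega^{-K})$,
$$
\omega^{-K}\le\|y+Z\|\le\|y\|+\omega^{1/2}.
$$
Put $a(y)=\chi(\|y\|)\zeta(R(y))$. Summing over the relevant $\rho$, it is enough to prove that, for $\rho\le4\omega$,
$$
|\mathbb E\,a((y+Z)/\rho)\Phi_\omega(y+Z)|\le C\{\omega^{-2K}+(\rho/\omega)^{2K}\}. \tag{10}
$$

On the support of $a$, both $|y(1)|$ and $|DR(y)\iota|$ are bounded below. Thus $a$ has bounded derivatives of all orders. Multiplying $R$ by a cutoff in $(\|y\|^2,y(1))$ gives a function $\tilde R$ that has bounded derivatives and equals $R$ near this support.

Choose $h_0\le1$ with $tQ(1/h_0)\ge1$, and put $h=\min(h_0,\rho\omega^{-2/3})$. Decompose $Z=hZ_h+Z'$ into independent parts, where $hZ_h$ is centered, with Gaussian variance $\sigma^2/Q(1/h)$ and Lévy measure $\nu|_{[-h,h]}/Q(1/h)$. The process $Z_h$ has jumps and variance at most one. Its norm, and the norms of its convolution roots, therefore have moments bounded uniformly in $h$. By Lemma A1,
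$$
\operatorname{Re}\psi_{Z_h}(r)\ge c\,Q(r/h)/Q(1/h)\ge c|r|^\delta\qquad(|r|\ge1). \tag{11}
$$

Condition on $Z'$, and put $y_0=(y+Z')/\rho$ and $\eta=h/\rho\le\omega^{-2/3}$. For $\xi$ in the support of $\hat\varphi$, we must bound $|\mathbb Ef(Z_h)e^{i\ell(Z_h)}|$, where $\ell=\xi\omega\eta D\tilde R(y_0)$ and
$$
f(z)=a(y_0+\eta z)\exp\big[i\xi\omega\{\tilde R(y_0+\eta z)-\tilde R(y_0)-\eta D\tilde R(y_0)z\}\big].
$$
The phase has first derivative $O(\omega^{-1/3}\|z\|)$. For $j\ge2$, its $j$th derivative is $O(\omega\eta^j)=O(\omega^{-j/6})$. Therefore
$$
\|D^jf(z)\|\le C_j\omega^{-j/6}(1+\|z\|)^j .
$$
Replacing $f$ by a Taylor polynomial at zero of sufficiently high degree thus changes the expectation by $O(\omega^{-2K})$.

This polynomial vanishes unless $y_0$ lies in the support of $a$. In that case $|\ell(\iota)|\ge c\omega\eta$ and $\|\ell\|\le C\omega\eta$. By (2)–(4) and (11), each Taylor term contributes at most $C\exp\{-c(\omega\eta)^\delta\}$. Since $\omega\eta=\min(h_0\omega/\rho,\omega^{1/3})$, this proves (10). ∎

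### A.4 The contribution of the largest jump

We define a finite nonzero measure $\Pi$ on $\{\theta=\theta_*\}$. If $\beta=0$, it is Lebesgue measure on this set. If $\beta=1/2$, it is
$$
\Pi=\sum_j\epsilon_j\{2/|\theta''(u_j)|\}^{1/2}\delta_{u_j},
$$
where $\epsilon_j=2$ for interior points and $\epsilon_j=1$ for endpoints.

We use two normalizations of the tail of $\nu$:
$$
N_2(\omega)=Q(1/\omega),\qquad N_6(\omega)=\omega^{-6}+\int_{|x|>1}\min(1,|x/\omega|^6)\,\nu(dx).
$$
For $M\in\{2,6\}$, let $\mu_\omega$ be the image of $\nu|_{\{|x|>1\}}/N_M(\omega)$ under $x\mapsto\omega/x$. Then
$$
N_M(\omega)\ge c\omega^{-M},\qquad \mu_\omega([-r,r])\le r^M\quad(r\ge1). \tag{12}
$$

Given $\omega_k\to\infty$, put
$$
\psi_k(r)=\frac{\psi(r/\omega_k)}{Q(1/\omega_k)},\qquad Q_k(r)=\frac{Q(r/\omega_k)}{Q(1/\omega_k)}.
$$
By (8), the $Q_k$ are locally equicontinuous and lie between $|r|^\delta$ and $r^2$, and the laws with exponents $\psi_k$ are tight. Along a subsequence, therefore, $\psi_k\to\psi_\infty$ and $Q_k\to Q_\infty$ locally uniformly, and $\mu_{\omega_k}\to\mu$ vaguely on $\mathbb R$. Put
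$$
z(u,r)=\int_0^1\psi_\infty(rg_u(s))\,ds .
$$
By (3), (5) and (8), whenever $\theta(u)=\theta_*$,
$$
cQ_\infty(r)\le\operatorname{Re}z(u,r)\le|z(u,r)|\le CQ_\infty(r). \tag{13}
$$
The same bounds hold with $(\psi,Q)$ or $(\psi_k,Q_k)$ in place of $(\psi_\infty,Q_\infty)$.

**Lemma A4.** *For every such subsequence and every $t>0$,*
$$
\iint e^{-tz(u,r)}\,\Pi(du)\,\mu(dr)=0 .
$$

*Proof.* Order the jumps by modulus, breaking ties by position. For $|x|>1$, let $I_{x,u}$ indicate that $(x,u)$ outranks every jump of $Y_t$. It depends only on $\widetilde Y$. Put
$$
A_\omega(x)=\omega^\beta\int_0^1\mathbb E[\Phi_\omega(xv_u+Y_t)I_{x,u}]\,du .
$$
By Lemma A3, paths with no jump of modulus above one contribute $O(\omega^{-K})$ to (9). Applying the Mecke formula to the largest jump, we obtain
$$
\int_{|x|>1}A_\omega(x)\,\nu(dx)=O(\omega^{-K})\quad\text{for every }K. \tag{14}
$$

*Step 1: a bound for $A_\omega$.* If $\|y\|\le c|x|d(u)$ with $c$ small, (5) gives $|R(xv_u+y)-\theta_*|\ge d(u)/2$. Treating the opposite case by boundedness of $\varphi$, we find
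$$
|\Phi_\omega(xv_u+y)|\le C\Big\{1+\frac{\min(|x|,\omega)\,d(u)}{1+\|y\|}\Big\}^{-2}. \tag{15}
$$
The same bound holds for $\mathbb E\Phi_\omega(xv_u+y+Z)$, because $\mathbb E\|Z\|^2<\infty$. For $|x|\ge\omega$, (6) and Lemma A2 now give $|A_\omega(x)|\le C$.

For $1<|x|\le\omega$, condition on $\widetilde Y$ and take the geometric mean of the averaged bound (15) and Lemma A3 with exponent $2K$. Integrating in $u$ by (6) gives
$$
|A_\omega(x)|\le C|x/\omega|^{K-\beta}\,\mathbb E\big[(1+\|\widetilde Y\|/|x|)^K(1+\|\widetilde Y\|)^\beta;\ \text{all jumps have modulus}\le|x|\big].
$$
The process $\widetilde Y$ is compound Poisson with drift. On the indicated event, the expectation of $\|\widetilde Y\|^{K+\beta}$ is at most
$$
C+C\int_{1<|x'|\le|x|}|x'|^{K+\beta}\nu(dx')\le C|x|^K,
$$
by Lemma A2. Since $K$ is arbitrary, we conclude that
$$
|A_\omega(x)|\le C_K\min(1,|x/\omega|^K)\quad\text{for every }K. \tag{16}
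$$

*Step 2: the limit of $A_\omega$.* Let $\omega\to\infty$ and $\omega/x\to r\in\mathbb R$. For a fixed path, $I_{x,u}=1$ eventually. By (5), uniformly in $u$,
$$
\omega\{R(xv_u+Y_t)-\theta(u)\}\to r\ell_u(Y_t).
$$
We claim that
$$
\omega^\beta\int_0^1\Phi_\omega(xv_u+Y_t)\,du\to\int\tilde\varphi(r\ell_u(Y_t))\,\Pi(du).
$$
For $\beta=0$, this is dominated convergence, with $\tilde\varphi=\varphi$. For $\beta=1/2$, substitute $u=u_j+s/\sqrt\omega$ near each $u_j$, and use (15) and the continuity of $u\mapsto\ell_u$. This gives the claim with $\tilde\varphi(y)=\int_0^\infty\varphi(y\pm s^2)ds$, where the sign is that of $\theta''(u_j)$.

In both cases $\tilde\varphi(y)=\int e^{i\xi y}w(\xi)d\xi$. In the second case, Fresnel's integral gives $w(\xi)=\tfrac12(\pi/\xi)^{1/2}e^{\pm i\pi/4}\hat\varphi(\xi)$. Every $w\in C_c^\infty(0,\infty)$ is therefore attainable.

By (6) and (15), the convergence is dominated by $C(1+\|Y_t\|)^\beta$. Taking expectations and using (2),
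$$
A_\omega(x)\to\iint\exp\Big\{-t\int_0^1\psi(\xi rg_u(s))\,ds\Big\}w(\xi)\,d\xi\,\Pi(du).
$$
This holds along every sequence with $\omega/x\to r$, so the convergence is locally uniform in $r$.

*Step 3: passage to the limit.* Divide (14) by $N_M(\omega)$ and let $\omega=\omega_k$. By (12) and (16), the contribution of large $|r|$ is uniformly small. The limit in Step 2 therefore integrates to zero against $\mu$. Since $w$ is arbitrary and the following integral is continuous in $\xi$,
$$
\iint\exp\Big\{-t\int_0^1\psi(\xi rg_u(s))\,ds\Big\}\Pi(du)\,\mu(dr)=0\qquad(t,\xi>0).
$$
The measure $\mu$ depends on neither $t$ nor $\xi$. We may thus take $\xi=1/\omega_k$ and replace $t$ by $t/Q(1/\omega_k)$. Letting $k\to\infty$ proves the lemma, since the integrand is dominated by $\exp\{-ct\min(|r|^\delta,r^2)\}$. ∎

### A.5 Exclusion of heavy tails

**Lemma A5.** $\mathbb EL(1)^4<\infty$.

*Proof.* First take $M=2$. Since $\bar\nu(\omega/r)\le Q(r/\omega)$, we have $\mu((-r,r))\le Q_\infty(r)$. Let $\varrho$ be the image of $\Pi\otimes\mu$ under $z$. By (13) and Lemma A4, $\varrho$ is a positive measure on a sector $\{|z|\le C\operatorname{Re}z\}$, and
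$$
\varrho\{|z|\le s\}\le Cs,\qquad\int e^{-tz}\varrho(dz)=0\qquad(s,t>0).
$$
Multiply the second relation by $e^{-t}$ and integrate over $t\ge\epsilon$:
$$
\int\frac{e^{-\epsilon(1+z)}}{1+z}\,\varrho(dz)=0. \tag{17}
$$

By the linear growth bound, the region $|z|>1/\epsilon$ contributes $O(1)$ to (17). On $|z|\le1/\epsilon$, replacing the exponential by one changes the integrand by at most $\epsilon$, and so changes the integral by $O(1)$. On the sector, $\operatorname{Re}(1+z)^{-1}\ge c/|1+z|$. It follows that $|1+z|^{-1}$ is $\varrho$-integrable.

Letting $\epsilon\downarrow0$ in (17) now gives $\int\operatorname{Re}(1+z)^{-1}\varrho(dz)=0$. Hence $\varrho=0$ and $\mu=0$. As the sequence $\omega_k$ was arbitrary,
$$
\bar\nu(\omega)=o(Q(1/\omega))\qquad(\omega\to\infty). \tag{18}
$$

Now take $M=6$. By (18), $rQ'(r)/Q(r)\to2$ as $r\downarrow0$, so $Q_\infty(r)=r^2$. Also, the Lévy measures of the $\psi_k$ tend to zero outside every neighborhood of the origin. Thus $\psi_\infty$ has no jump part (Sato, 1999, Theorem 8.7). It has no drift, because $|\psi_\infty(r)|\le Cr^2$.

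Consequently $z$ is real and the integrand in Lemma A4 is positive. Again $\mu=0$, so $\bar\nu(\omega)=o(N_6(\omega))$. Almost everywhere,
$$
\omega\frac d{d\omega}\log\{\omega^6N_6(\omega)\}=\frac{6\bar\nu(\omega)}{N_6(\omega)}\to0 .
$$
Hence $\bar\nu(\omega)\le N_6(\omega)=O(\omega^{-5})$, which proves the lemma. ∎

### A.6 Completion of the proof

Now $|\psi(r)|\le CQ(r)\le Cr^2$, so $\mathbb EL(1)=0$. Rescale so that $\mathbb EL(1)^2=1$. With $S=Y_t(1)$ and $W=W(Y_t)$, consider
$$
I(\epsilon)=\int_0^\infty r\,\mathbb E\big[W\cos(rS)e^{-\epsilon r^2W/2}\big]dr,\qquad0<\epsilon\le1 .
$$
The double integral converges absolutely. Substituting $r/|S|$ for $r$ shows that $I(\epsilon)$ is the expectation of a bounded function of $R(Y_t)$. It is therefore independent of $t$.

Write $W(y)=\sum_jl_j(y)^2$, where the $l_j$ are continuous linear functionals with weights $e_j$. Then $\int e_j=l_j(\iota)=0$ and $\sum_je_j^2=\theta$. For i.i.d. standard normal variables $\eta_j$,
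$$
\exp\Big\{-\frac{\epsilon r^2}2\sum_{j\le J}l_j(y)^2\Big\}=\mathbb E\exp\Big\{ir\sqrt\epsilon\sum_{j\le J}\eta_jl_j(y)\Big\}.
$$
The random weight $g=1+\sqrt\epsilon\sum_{j\le J}\eta_je_j$ has integral one, and the moments of $\|g\|_2$ are bounded uniformly in $J$ and $\epsilon$. Apply (2)–(4) and (8) conditionally on the $\eta_j$, and let $J\to\infty$. For $r\ge2$, uniformly in $\epsilon$,
$$
\big|\mathbb E\,We^{irS-\epsilon r^2W/2}\big|\le C\sup_J\mathbb E\exp(-cr^\delta/\|g\|_2^2)\le Cr^{-3}.
$$

We may therefore let $\epsilon\downarrow0$ in $I(\epsilon)$. Differentiating (2) twice in the direction $l_j$ and summing over $j$ gives
$$
\mathbb E\,We^{irS}=t\psi''(r)e^{-t\psi(r)}\int\theta .
$$
Consequently,
$$
H(t)=\operatorname{Re}\int_0^\infty r\,\psi''(r/\sqrt t)\,e^{-t\psi(r/\sqrt t)}\,dr
$$
does not depend on $t$.

Put $\kappa_j=\int x^j\nu(dx)$. Then $\psi\in C^4$, and
$$
\psi(r)=r^2/2+i\kappa_3r^3/6-\kappa_4r^4/24+o(r^4).
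$$
Expand $H(t)$ as $t\to\infty$. On $r\le c\sqrt t$, with $c$ small, $t$ times the remainder tends to zero and is dominated by a polynomial times $e^{-r^2/4}$. The rest of the integral is exponentially small, by (8) and $|\psi''|\le1$. Hence
$$
\begin{aligned}
H(t)&=1+\frac1t\int_0^\infty re^{-r^2/2}\Big\{\kappa_4\Big(\frac{r^4}{24}-\frac{r^2}2\Big)+\kappa_3^2\Big(\frac{r^4}6-\frac{r^6}{72}\Big)\Big\}dr+o(1/t)\\
&=1+\frac{2(\kappa_3^2-\kappa_4)}{3t}+o(1/t).
\end{aligned}
$$
It follows that
$$
0=\kappa_4-\kappa_3^2=\sigma^2\kappa_3^2+\int x^2(x-\kappa_3)^2\nu(dx).
$$
If $\kappa_3\ne0$, then $\sigma=0$ and $\nu$ is concentrated at $\kappa_3$. This makes $V(h)=0$ for small $h$, contrary to Lemma A1. So $\kappa_3=0$ and $\nu=0$, which proves Theorem 1. ∎

## B Proof of Lemma 1

Suppose $P(|S_n|\le A)\ge p>0$ for all $n$ in an infinite set $\mathcal N$. Let $c_k$ be a median of $S_k$. We claim that $\{S_k-c_k\}$ is tight.

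If it is not, there is $\epsilon\in(0,1/2)$ such that, for every $D$, some $k$ satisfies
$$
\sup_xP(x\le S_k\le x+D)\le1-\epsilon .
$$
By the Kolmogorov–Rogozin inequality (Petrov, 1995, Chapter 2), a sum of $j$ independent copies of this $S_k$ gives mass at most $C(j\epsilon)^{-1/2}$ to each interval of length $D$, with $C$ absolute.

Let $f(x)=(\sin x/x)^2$, which is a Lipschitz characteristic function. Split $S_n$ into $j$ blocks of length $k$, each followed by a gap of length $r$, and a final block. Let $S_n'$ omit the gaps. By the inequality of Volkonskii and Rozanov (1959), the characteristic function of $S_n'$ differs by at most $16j\alpha(r)$ from that for independent blocks. Integrating against the law whose characteristic function is $f$,
$$
\mathbb Ef(S_n'/D)\le C(j\epsilon)^{-1/2}+16j\alpha(r).
$$

Choose $j$, and then $r$, so that each term is below $p/8$. Choose $D$ so large that $f(x/D)\ge1/2$ on $[-A,A]$ and that omitting any $jr$ summands changes $\mathbb Ef(S_n/D)$ by less than $p/8$. Finally choose $k$, and then a large $n\in\mathcal N$. We obtain $p/2\le\mathbb Ef(S_n/D)\le3p/8$, a contradiction.

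Tightness and stationarity give $|c_{k+l}-c_k-c_l|\le C$. Hence $c_k=kc_*+O(1)$ for some real $c_*$, and the bound along $\mathcal N$ forces $c_*=0$. Thus $\{S_k\}$ is tight, and Schmidt's theorem gives the coboundary representation. ∎

## C Proofs of Theorems 2–4

### C.1 Passage to a Lévy process

**Lemma C1.** *Let $a_n\to\infty$. Suppose either that $W_n$ is the batch-means normalizer, or that Assumption 2 holds with these $a_n$. If $S_n/a_n$ converges in law along a subsequence, there is a Lévy process $L$ such that, along that subsequence and for every rational $t>0$,*
$$
\big(S_{\lfloor nt\rfloor}/a_n,\ W_{\lfloor nt\rfloor}/a_n^2\big)\stackrel{d}{\to}\big(Y_t(1),W(Y_t)\big).
$$

*Proof.* Choose $r_n\to\infty$ so slowly that $\sum_{i\le r_n}|X_i|=o_p(a_n)$. Given finitely many consecutive blocks, delete the last $r_n$ terms of each, or the whole block if it is shorter. This changes the normalized block sums by $o_p(1)$. By strong mixing, the probabilities of rectangles for the shortened sums factorize up to a uniform $o(1)$.

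Apply this to $j$ blocks of length $\lfloor n/j\rfloor$. Their common normalized law is tight. Indeed, if mass $p$ escaped to $+\infty$ or to $-\infty$, then mass $p^j$ would do so for $S_n/a_n$. Every limit point is a $j$th convolution root of the limit of $S_n/a_n$. That limit is therefore infinitely divisible, and its roots are unique. For the corresponding Lévy process, $S(nt)/a_n\to L(t)$ in law, jointly at rational $t$. This proves the lemma for batch means.

In the other case, put
$$
f_n(u)=S(\lfloor nt\rfloor u)/a_n,\qquad f^J(u)=f(\lfloor Ju\rfloor/J).
$$
For fixed $J$, $f_n^J\to Y_t^J$ in law in $\mathbb H$. Since $L$ has no fixed discontinuities, $Y_t^J\to Y_t$ almost surely in $\mathbb H$ as $J\to\infty$. Moreover,
$$
\|f_n-f_n^J\|^2\le\int(f_n-f_n^J)^2d\lambda,
$$
and $f_n(u)-f_n^J(u)$ has the law of $S_k/a_n$ for some $k\le nt/J+1$. Under Assumption 2(b), the expectation of this bound tends to zero as $n\to\infty$ and then $J\to\infty$.

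Under Assumption 2(a), $\|f_n\|_\infty$ is tight. By truncation, it is then enough to show that $S_{k_n}/a_n\to0$ in probability whenever $k_n=o(n)$. Take any limit point of the laws of these variables. Its $j$th convolution power is a limit of the laws of $S_{jk_n}/a_n$. These powers form a tight family by Assumption 2(a), so the limit point is $\delta_0$.

Thus $f_n\to Y_t$ in law in $\mathbb H$. Finally, $W_{\lfloor nt\rfloor}^{1/2}/a_n=W(f_n)^{1/2}+O(|f_n(1)|/n)$. ∎

**Lemma C2.** *Suppose Assumption 1 holds, and let $a_n$ and $W_n$ be as in Lemma C1. Suppose $S_n/a_n$ is tight and has no subsequence tending to zero in probability. Then $G_n\stackrel{d}{\to}G$ if and only if (CLT) holds.*

*Proof.* Under (CLT), every subsequence has a further one on which $b_n/a_n\to\sigma\in(0,\infty)$. Lemma C1, with $L=\sigma B$ and $t=1$, gives $G_n\stackrel{d}{\to}G$.

Conversely, suppose $G_n\stackrel{d}{\to}G$, and let $L$ be any limit from Lemma C1. It is not identically zero. For a relatively open interval $A\subset[0,\infty]$, the set $\{(s,w)\ne(0,0):w/s^2\in A\}$ is open in $\mathbb R\times[0,\infty)$. Since $F$ has no atoms, the portmanteau theorem gives (1) for such $A$ and rational $t$.

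The law of $Y_t$ in $\mathbb H$ is weakly continuous in $t$, so the same argument covers all $t$. Countable additivity and outer regularity extend (1) to Borel sets.

By Theorem 1, every limit point of $S_n/a_n$ is $N(0,\sigma^2)$ for some $\sigma>0$. Let $b_n$ be a median of $|S_n|$ divided by the median of $|B(1)|$. Along each convergent subsequence, $b_n/a_n\to\sigma$. This proves (CLT). ∎

### C.2 Proof of Theorem 2

Under (CLT), apply Lemma C2 with $a_n=b_n$. Now suppose $G_n\stackrel{d}{\to}t_{q-1}^2$. We must construct $a_n$.

For a sample of size $qn$, let $D_1,\dots,D_q$ be the batch sums, and put
$$
\tau_n=\frac{(\sum_jD_j)^2}{\sum_jD_j^2}=\frac q{1+(q-1)/G_{qn}},
$$
with $0/0=0$. Then $\tau_n$ converges in law to the corresponding ratio $\tau$ for i.i.d. standard normal variables. This limit has a continuous law on $(0,q)$ and mean one. In particular,
$$
\mathbb E\{\tau/(1+\tau)\}>1/(q+1). \tag{19}
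$$

Suppose $X_t=\xi_t-\xi_{t-1}$ as in Lemma 1. Approximating events by events that depend on finitely many coordinates, strong mixing gives, for Borel sets $A_j$,
$$
P(\xi_{jn}\in A_j,\ 0\le j\le q)\to\prod_jP(\xi_0\in A_j).
$$
If $\xi_0$ had an atom, $P(G_n=0)$ would not tend to zero. So $\xi_0$ has no atoms, and $\tau/(1+\tau)$ has the law of
$$
\frac{(\xi_q'-\xi_0')^2}{(\xi_q'-\xi_0')^2+\sum_{j=1}^q(\xi_j'-\xi_{j-1}')^2},
$$
where the $\xi_j'$ are i.i.d. copies of $\xi_0$. By cyclic symmetry this ratio has mean $1/(q+1)$, contrary to (19). Lemma 1 therefore gives $|S_n|\to\infty$ in probability.

Fix $\epsilon\in(0,1/2)$, and let $l_n$ and $u_n$ be $\epsilon$- and $(1-\epsilon)$-quantiles of $|S_n|$. Then $l_n\to\infty$. Shorten the batches as in Lemma C1, with error $o_p(l_n)$. This shows that the event
$$
\{|D_1|\ge u_n-2l_n,\ |D_j|\le3l_n\text{ for }j\ge2\}
$$
has probability at least $\epsilon^q-o(1)$. If $u_n/l_n\to\infty$ along a subsequence, then $\tau_n\to1$ on this event, and $\tau$ would have an atom. So $u_n/l_n$ is bounded for every $\epsilon$.

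A median $a_n$ of $|S_n|$ therefore tends to infinity, makes $S_n/a_n$ tight, and satisfies $P(|S_n|\ge a_n)\ge1/2$. Lemma C2 gives (CLT). ∎

### C.3 Proof of Theorem 3

Either part of Assumption 2 makes $S_n/a_n$ tight. For part (b), split $S_n$ into a bounded number of blocks of length at most $\epsilon n$. The theorem now follows from Lemma C2. ∎

### C.4 Proof of Theorem 4

For i.i.d. variables, the stated condition is the classical criterion for (CLT). It implies Assumption 2(a), by the invariance principle on the normal domain of attraction. In view of Theorem 3, it remains to derive Assumption 2(a) from $G_n\stackrel{d}{\to}G$. In that case $X_1$ is not almost surely zero. Put
$$
p(h)=P(|X_1|>h),\quad\gamma(h)=\mathbb E[X_1;|X_1|\le h],\quad V(h)=\mathbb E[X_1^2;|X_1|\le h].
$$
We claim that
$$
h^2p(h)+h|\gamma(h)|\le CV(h)\quad\text{for large }h. \tag{20}
$$

Otherwise, choose $h_k\to\infty$ along which the ratio of the left side to $V$ diverges. Put $n_k=\lfloor\{p(h_k)+|\gamma(h_k)|/h_k\}^{-1}\rfloor$, which tends to infinity. By Kolmogorov's inequality, uniformly in $u$,
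$$
\frac{S(n_ku)}{h_k}=d_k\frac{\lfloor n_ku\rfloor}{n_k}+\sum_{i\le n_k}\frac{X_i}{h_k}1\{|X_i|>h_k\}\,v_{i/n_k}(u)+o_p(1),
$$
where $d_k=n_k\gamma(h_k)/h_k$ and $|d_k|+n_kp(h_k)\to1$. Pass to a subsequence on which $d_k$ converges.

If the limit is nonzero, then $1/G_{n_k}\to0$ in probability on the event that no term is large. If the limit is zero, then with probability tending to $e^{-1}$ exactly one term is large. Its index $i$ is uniform, and $1/G_{n_k}=\theta(i/n_k)+o_p(1)$ on this event. Since $\theta$ has at most countably many discontinuities, $\theta(i/n_k)$ converges in law to $\theta(U)$ with $U$ uniform. Both cases contradict the properties of $F$, as in Lemma A1. This proves (20).

Let $Q(r)=\mathbb E\min(1,r^2X_1^2)$. As in Lemma A1, (20) gives $Q(r/A)\le A^{-\delta}Q(r)$ for some $\delta>0$, all small $r$ and all $A\ge1$. Choose $a_n\to\infty$ with $nQ(1/a_n)=1$ for large $n$. Truncation at $Aa_n$, (20) and Kolmogorov's inequality give, for large $A$,
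$$
P\Big(\max_{k\le n}|S_k|>Aa_n\Big)\le CA^{-\delta}.
$$
Finally, (20) gives $1-\mathbb E\cos(X_1/a_n)\ge c/n$ and $|1-\mathbb Ee^{iX_1/a_n}|\le C/n$. Hence $\limsup_n|\mathbb Ee^{iS_n/a_n}|<1$, so no subsequence of $S_n/a_n$ tends to zero in probability. Assumption 2(a) holds, and the proof is complete. ∎
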